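\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cltw}{\mbox{\bf CL12}}
\newcommand{\red}{\mathrel{\circ\!\!-}}
\newcommand{\st}{\mathord{\overset{\shortmid}{\circ}}}
\newcommand{\ada}{\mathord{\mbox{\Large $\sqcap$}}}
\newcommand{\ade}{\mathord{\mbox{\Large $\sqcup$}}}
\newcommand{\elz}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the soundness and completeness of CL12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Japaridze showed that a sequent is provable in the system $\cltw$ of {\em computability logic} iff it has a logical solution, and that a proof can be converted in polynomial time into a well-behaved solution with an explicit polynomial bound on its time and space. We give a simpler proof of this full statement. Soundness comes from one program with two instructions that takes the proof as data. A single count of its steps bounds time and space, and the conversion only has to attach the proof to the program. Completeness comes from one renaming of constants, fixed before the play begins, and the choice of a smallest unprovable position. The only outside result used is the compactness theorem of first-order logic.
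\end{abstract}

\section{Introduction}

{\bf Computability logic} \cite{Jap03,Japfin} reads formulas as games between a machine and its environment. Its sequent calculus $\cltw$, introduced in \cite{Japtowards}, derives expressions
\[E_1,\ldots,E_n\red F,\]
which ask the machine to win $F$ with $E_1,\ldots,E_n$ as reusable resources. The main theorem of \cite{lbcs} (Theorems 8.1 and 9.1, combined in Theorem 10.1) says that a sequent is provable exactly when one machine wins it under all interpretations. That machine can moreover be taken to be well-behaved and to run in polynomial time and space, and it can be computed from a proof, together with its bound, in polynomial time.

The soundness proof in \cite{lbcs} builds a machine for each line of a derivation out of the machines for its premises. There are six cases, one of which translates moves between two differently shaped games. Since nested machines might grow exponentially, the construction is then redone with generalized machines that receive one another's codes as inputs, and the bounds are written as graphs with shared subterms. The completeness proof defines a recursive counterstrategy with seven cases, which keeps updating a map from variables to constants and again translates moves. Plays with finitely and with infinitely many replications are analyzed separately.

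The proof below dispenses with this apparatus, for three reasons.
\begin{enumerate}
\item Each antecedent formula carries its address in the original game. An inference by Choose or Replicate then is a move of that game, and there is no second game into which moves must be translated.
\item The {\em total} work needed to follow a proof through a whole play, waiting excepted, is bounded by one fixed polynomial in the length of the proof and the size of the adversary's moves. This one estimate replaces the induction on machines, the generalized machines and the graph-terms.
\item A single bijection, fixed in advance, turns the constants of all positions back into variables and constants of the calculus. The counterstrategy then has one instruction: go to a smallest reachable unprovable position. One argument covers finite and infinite runs.
\end{enumerate}
We also treat three points left implicit in \cite{lbcs}: the environment may move while the machine is computing; a proof may contain constants that a well-behaved machine must not choose; and the machine has to identify the inferences of a proof although the side condition of one rule is undecidable.

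The strategic ideas are Japaridze's. A machine that travels along a proof, keeping the current line and a valuation, appears in \cite[Section 8]{Japtcs} for {\bf CL3}, a logic without recurrence. Our program extends it to sequents, and our point is that it yields all the complexity claims at once. The common treatment of the rules other than Wait is in \cite[Section 8]{Japtowards}. Keeping the position unprovable and finishing by compactness is the plan of \cite[Section 9]{lbcs}; see \cite{Japsimplest} for an earlier short completeness proof in a propositional setting. Lemma \ref{commute} is a local form of the {\em static} property of \cite{Jap03}. We prove everything we need from these sources. The sharper resource bounds obtained later in \cite{Japlmcs} are not pursued here.

\section{Games and machines recalled}

The players are $\top$ (Machine) and $\bot$ (Environment). A {\bf move} is a string. A {\bf run} is a finite or infinite sequence of moves, each labeled with the player who made it; the players need not alternate. A {\bf game} declares certain runs {\bf legal} and assigns a winner to every run. A run is legal iff all its nonempty finite initial segments are, and whoever makes the first illegal move loses. A finite legal run $\Phi$ {\bf brings} a game $A$ {\bf down} to the game in which a run $\Gamma$ is legal, or won by a given player, iff $\Phi$ followed by $\Gamma$ is so in $A$.

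An {\bf HPM} is a non-halting deterministic Turing machine with a work tape and a read-only run tape, both initially blank. On entering a designated state it makes the move written to the left of its work-tape head. In each clock cycle the machine's move, if any, and then an arbitrary finite sequence of Environment's moves are appended to the run tape with their labels. They are visible from the next cycle on. A head stays put when told to go left from the first cell or right from a blank. A {\bf play} is the computation under some behavior of Environment. The machine {\bf wins} a game if $\top$ wins the run of every play.

The {\bf background} of a cycle is the greatest length of a move made by Environment before it, or $0$ if there is none. The {\bf timecost} of a move is the number of cycles since the last earlier cycle in which either player moved, or since the start if there is none. Write $\ell$ for the background of the cycle in question. An HPM {\bf runs in time $h$} if, in every play, each of its moves has length and timecost at most $h(\ell)$. It {\bf runs in space $h$} if, at every cycle of every play, it has visited at most $h(\ell)$ work-tape cells. An {\bf explicit polynomial} is a term built from a variable, $0$, successor, $+$ and $\times$.

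\section{The language of $\cltw$ and its semantics}

The {\bf constants} are the binary numerals. A {\bf parameter} is a constant or one of the countably many variables. {\bf Formulas} are those of first-order logic with identity and function letters, built from atoms, negated atoms, $\top$ and $\bot$ by $\wedge,\vee,\forall,\exists$ and the {\bf choice operators} $\sqcap,\sqcup,\ada,\ade$. A {\bf sequent} is an expression $E_1,\ldots,E_n\red F$ with $n\geq 0$. As in \cite{lbcs}, no variable is both free and bound in a sequent. An {\bf interpretation} is a first-order structure for the language. Different constants may name the same element, and elements may be unnamed.

\begin{definition}\label{formulas}
Given an interpretation and values for the variables, formulas denote games as follows.
\begin{enumerate}
\item An atom, a negated atom, $\top$ or $\bot$ has no legal moves. The player $\top$ wins its empty run iff it is true.
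\item The legal first moves in $H_0\sqcup H_1$ are the moves $i\in\{0,1\}$ by $\top$, which bring it down to $H_i$. Those in $\ade xH(x)$ are the constants $c$, played by $\top$, which bring it down to $H(c)$. In both games $\top$ loses the empty run. For $\sqcap$ and $\ada$ the players are interchanged.
\item In $H_0\wedge H_1$ and $H_0\vee H_1$, the legal moves are the strings $i.\beta$ with $\beta$ legal in $H_i$, and their effect is to make $\beta$ there. To win, $\top$ must win in both components, respectively in at least one.
\item In $\forall xH$ and $\exists xH$, the legal moves are those of $H$, made under the quantifier. To win, $\top$ must win the run in $H$ for all values of $x$, respectively for some value.
\end{enumerate}
\end{definition}

A {\bf site} of a formula is an occurrence of a subformula that has a choice operator as its main operator and is not in the scope of another choice operator. Its {\bf path} is the string of items ``$0.$'' and ``$1.$'' recording the turns taken at $\wedge$ and $\vee$ on the way to it. To {\bf resolve} a site is to replace it by its component $H_i$ (``with the bit $i$'') or, for a quantifier, by $H(t)$ (``with the parameter $t$''). The $\sqcup$- and $\ade$-sites {\bf belong} to $\top$, and the others to $\bot$. In the antecedent of a sequent this ownership is reversed.

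The {\bf elementarization} $\elz{A}$ of a formula $A$ results from replacing its $\sqcup$- and $\ade$-sites by $\bot$ and its other sites by $\top$. The sequent $E_1,\ldots,E_n\red F$ is {\bf stable} if $\elz{E_1}\wedge\ldots\wedge\elz{E_n}\rightarrow\elz{F}$ is classically valid.

\begin{lemma}\label{moves}
Let $A$ be a formula.
\begin{enumerate}
\item[(a)] A player's legal first moves in $A$ are the strings consisting of the path of one of that player's sites followed by a bit (for a connective) or a constant (for a quantifier). Such a move brings $A$ down to the corresponding resolution.
\item[(b)] Every legal run of $A$ is finite. If it brings $A$ down to the formula $B$, then $\top$ wins it iff $\elz{B}$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $A$ we show (a), and also that $\top$ wins the empty run iff $\elz{A}$ is true. In clauses 1 and 2 of Definition \ref{formulas} both statements are the definition. In clause 3 the sites are those of the $H_i$, with ``$i.$'' prefixed to their paths. In clause 4 they are those of $H$, with the same paths. In these two clauses elementarization commutes with the operator, and the winning condition is its classical truth condition. Part (b) follows, because each move removes a choice operator, and the winner of the run is the winner of the empty run of $B$.
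\end{proof}

A sequent denotes the $\ada$-closure of $\st E_1\wedge\ldots\wedge\st E_n\rightarrow F$, where $\st$ is branching recurrence. We write this game out from Definitions 2.4, 2.6 and 2.8 of \cite{lbcs}, presenting each tree of games by its leaves and their addresses. Let $a_i$ be the prefix of moves in the $i$th conjunct. It is ``$0.j.$'', where $j$ is $i-1$ in binary, or just ``$0.$'' if $n=1$.

\begin{definition}\label{sequents}
The game of $E_1,\ldots,E_n\red F$ starts with the {\bf opening}, in which $\bot$ names a constant for each free variable, in lexicographic order. Nothing else is legal until this is done, and $\top$ wins a legal run in which it is never done. Let $E'_1,\ldots,E'_n\red F'$ be the resulting closed sequent.

The game continues on a {\bf board}, that is, a closed sequent whose antecedent formulas carry {\bf addresses}. The first board is $E'_1,\ldots,E'_n\red F'$, with $E'_i$ at address $a_i$. The legal moves are these.
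\begin{enumerate}
\item $1.\beta$, where $\beta$ is legal for the same player in the succedent. It makes $\beta$ there.
\item $a_iu.\beta$, where $u$ is a bit string, some address begins with $a_iu$, and $\beta$ is legal for the opposite player in every formula whose address begins with $a_iu$. It makes $\beta$ in all these formulas.
\item For $\top$ only, the {\bf replication} ``$b{:}$'', where $b$ is an address. The formula at $b$ receives the address $b0$, and a copy of it with address $b1$ is appended to the antecedent.
\end{enumerate}
A {\bf thread} is a string $a_iv$ with $v$ an infinite bit string. Its run consists of the $\beta$'s of the moves $a_iu.\beta$ with $u$ a prefix of $v$, their labels reversed. The run of the succedent consists of the $\beta$'s of the moves $1.\beta$. The player $\top$ wins a legal run iff it wins the run of the succedent in $F'$ or loses the run of some thread $a_iv$ in $E'_i$.

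An HPM that wins this game under every interpretation is a {\bf logical solution} of the sequent.
\end{definition}

A move is {\bf focused} if it is of the first kind, or of the second kind with $a_iu$ an address. By Lemma \ref{moves}(a), legality does not depend on the interpretation, and a player's focused moves are exactly the resolutions, with bits or constants, of that player's sites on the board. An unfocused move of the second kind has the same effect as a sequence of focused moves, one for each formula affected. We call these its {\bf parts}.

On every board, each thread has exactly one address as a prefix: this holds at first and is preserved by replication. So no address is a proper prefix of another. Since two prefixes of one string are comparable, we get:
\begin{equation}\label{prefix}
\parbox{0.85\textwidth}{\em If $a_iu.\beta$ is legal on a board and the address $b$ is a prefix of a string $s$, then $a_iu$ is a prefix of $s$ iff it is a prefix of $b$.}
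\end{equation}

\begin{lemma}\label{commute}
If a move by $\top$ and a move by $\bot$ are legal on the same board, then each is legal after the other, and both orders give the same board.
\end{lemma}

\begin{proof}
Suppose $\top$'s move replicates the formula at $b$. By (\ref{prefix}) with $s=b0,b1$, the move of $\bot$ affects both copies if it affected the original, and neither otherwise. Suppose $\top$'s move is not a replication. In a formula affected by both moves, they resolve sites with different owners. Distinct sites are disjoint, so resolving one leaves the other and its path unchanged.
\end{proof}

\begin{lemma}\label{winner}
Consider a play whose run $\Gamma$ is legal and includes the whole opening.
\begin{enumerate}
\item[(a)] If $\Gamma$ is finite and its last board is stable, then $\top$ wins $\Gamma$ under every interpretation.
\item[(b)] If $\top$ wins $\Gamma$ under every interpretation, then the board is stable from some cycle on.
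\end{enumerate}
\end{lemma}

\begin{proof}
The formula {\em of} a thread on a board is the one whose address is a prefix of the thread. Replications do not change this formula, and by (\ref{prefix}) the moves made in it are exactly those of the thread's run. That run is therefore legal. By Lemma \ref{moves}(b), the formula of each thread eventually stops changing, and so does the succedent. Let $\mathcal A$ be the set of the final formulas of all threads, and $B$ the final succedent. By Lemma \ref{moves}(b) again, $\top$ wins $\Gamma$ under every interpretation iff
\[\{\elz{A} : A\in\mathcal A\}\models\elz{B}\]
in the classical sense. For finite $\Gamma$ this says that the last board is stable, which gives (a). For (b), by compactness the final formulas of finitely many threads suffice for the entailment. From some cycle on these formulas are in the antecedent and $B$ is the succedent, so the board is stable.
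\end{proof}

\section{Logic $\cltw$}

In the above terminology the rules of $\cltw$ are as follows. The first comprises the four Choose rules of \cite{lbcs}.
\begin{description}
\item[Choose.] Infer $Y$ from a sequent $Z$ obtained by resolving a site of $Y$ that belongs to $\top$. The parameter used, if any, must have no bound occurrence in $Z$.
\item[Replicate.] Infer $\vec G,E,\vec K\red F$ from $\vec G,E,\vec K,E\red F$.
\item[Wait.] Infer a stable sequent $Y$ from any finite list of premises that includes, for each site of $Y$ belonging to $\bot$, both resolutions (for a connective) or a resolution with some variable not occurring in $Y$ (for a quantifier).
\end{description}
A {\bf proof} of $X$ is a finite sequence of sequents, called {\bf lines}, which ends with $X$ and in which each line follows by a rule from zero or more earlier lines.

A {\bf substitution} $\sigma$ maps parameters to constants. The closed sequent $\sigma Y$ results from applying $\sigma$ simultaneously to the constants and the free variables of $Y$.

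\begin{lemma}\label{subst}
Let $\sigma$ be a substitution and $Y$ a sequent.
\begin{enumerate}
\item[(a)] If $Y$ is stable, so is $\sigma Y$. The converse holds if $\sigma$ is injective on the set of constants and free variables of $Y$.
\item[(b)] Let $Z$ result from $Y$ by resolving a site with a bit, or with a parameter $t$ not bound in $Z$. Then $\sigma Z$ results from $\sigma Y$ by resolving the same site with that bit, respectively with $\sigma(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A countermodel for the elementarization of $\sigma Y$ becomes one for that of $Y$ when each constant or free variable $t$ is given the value of $\sigma(t)$. Under injectivity we can, conversely, give $\sigma(t)$ the value of $t$. (b) The inserted occurrences of $t$ are not bound in $Z$, so $\sigma$ turns them into $\sigma(t)$.
\end{proof}

\section{The soundness of $\cltw$}

A logical solution of $X$ is {\bf well-behaved} if the number of its replications has a bound independent of the play, its other moves are focused, and every constant it chooses is $0$, occurs in $X$, or was chosen earlier by Environment.

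\begin{theorem}\label{sound}
There is an absolute constant $k$ with the following property. For every $\cltw$-proof $\pi$ of a sequent $X$, of length $N\geq 2$ as a string, $X$ has a well-behaved logical solution $\mathcal M_\pi$ that runs in time and space $(\ell+N)^k$. Both $\mathcal M_\pi$ and this bound, as an explicit polynomial, can be computed from $\pi$ in polynomial time.
\end{theorem}

The proof occupies the three subsections below.

\subsection{The machine}

$\mathcal M_\pi$ writes $\pi$ on its work tape and then runs a program that does not depend on $\pi$. The program first reads the opening, waiting for its moves as necessary. If one of them is not a constant it {\bf retires}, that is, does nothing ever after. Otherwise it maintains three records.
\begin{itemize}
\item A line $Y$ of $\pi$, with addresses attached to its antecedent formulas. Initially this is the last line $X$, with addresses $a_1,\ldots,a_n$.
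\item A substitution $\sigma$, of which only the nonzero values are stored. Initially $\sigma$ sends the free variables of $X$ to the constants named in the opening, fixes the constants of $X$, and sends all other parameters to $0$.
\item The {\bf backlog}, the list of Environment's moves still to be dealt with. Its front, initially empty, is stored on the work tape. The rest consists of Environment's unread moves on the run tape. These are read one at a time, and only when a move is needed and the front is empty.
\end{itemize}
We call $\sigma Y$, with its addresses, the {\bf private board}. The program works in rounds, in each of which it carries out one of two instructions.
\begin{description}
\item[Act.] If $Y$ follows from an earlier line $Z$ by Choose or Replicate, take the first such inference found. Make the move that leads from $\sigma Y$ to $\sigma Z$, namely the focused move given by Lemma \ref{subst}(b) or the replication. Replace $Y$ by $Z$ and update the addresses.
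\item[Listen.] Otherwise $Y$ must have been inferred by Wait. Wait until the backlog is nonempty. If its first move is illegal on the private board, retire; if it is unfocused, replace it by its parts. Now remove the first move of the backlog. It resolves a site belonging to $\bot$. Find an earlier line $Z$ that resolves this site of $Y$ as Wait demands: with the same bit, or with a variable $y$ not occurring in $Y$. In the second case reset $\sigma(y)$ to the constant chosen in the move. Replace $Y$ by $Z$.
\end{description}
Resetting $\sigma(y)$ does not change $\sigma Y$. So, by Lemma \ref{subst}(b), a Listen round changes the private board exactly by the move it removes. Note that the program never tests stability. Each completed round passes to an earlier line, so a play has at most $N$ rounds.

\subsection{Why it wins}

We may assume that Environment completes the opening legally, since otherwise it loses. We show that $\mathcal M_\pi$ never makes the first illegal move and that, as long as the run is legal,
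\begin{equation}\label{invariant}
\mbox{\em the backlog is a legal sequence of moves by $\bot$ leading from the private board to the actual board.}
\end{equation}
Here the private board is regarded as changing at the instant when the machine makes or removes a move.

When the opening has just been read, the private board is the first board and the backlog holds all later moves, so (\ref{invariant}) is true. It stays true when Environment makes a legal move, which joins the end of the backlog. It also stays true when the first move of the backlog is split into parts, or is removed and applied to the private board. Finally, a move made by Act is legal on the private board. Apply Lemma \ref{commute} to this move and each move of the backlog in turn. It follows that the move is legal on the actual board, and that the backlog leads from the new private board to the new actual one.

Thus $\mathcal M_\pi$ wins if the run is illegal. If the run is legal, then by (\ref{invariant}) the machine never retires. As there are finitely many rounds, it ends up waiting forever in a Listen round with an empty backlog. The run is then finite, and by (\ref{invariant}) its last board is $\sigma Y$. The line $Y$ is a conclusion of Wait and hence stable. By Lemmas \ref{subst}(a) and \ref{winner}(a), $\mathcal M_\pi$ wins under every interpretation.

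The solution is well-behaved. It replicates at most $N$ times. Its other moves are focused, since the private and actual boards have the same addresses. Every constant it chooses is a value of $\sigma$, and so is $0$, a constant of $X$, or one of Environment's earlier choices.

\subsection{Counting the steps}

Call a cycle {\bf idle} if the machine has retired, or is waiting for a move and sees the blank at the end of the run tape. Call it {\bf busy} otherwise. During idle cycles the work-tape head is kept on the first cell.

Fix a cycle $c$ of any play, legal or not, and let $\ell$ be its background. The opening has at most $N$ moves, and each of the at most $N$ rounds makes one move or fetches at most one of Environment's moves from the run tape. So the machine reads through at most $2N$ moves of the run, however many Environment makes. A round adds at most one bit to an address and at most $N$ moves to the stored backlog. Hence, up to cycle $c$, every address, constant and move handled has length $O(\ell+N)$, and the records have size polynomial in $\ell+N$.

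Apart from waiting, a round consists of substitutions and comparisons on these data, and of a search through the lines, formulas, sites and parameters of $\pi$. (For a vacuous quantifier the parameter is immaterial.) All this takes polynomial time. Since the program is fixed, there is an absolute constant $k$ such that
\begin{equation}\label{count}
\mbox{\em fewer than $(\ell+N)^k$ of the cycles up to and including $c$ are busy.}
\end{equation}

New work-tape cells are reached only in busy cycles, so (\ref{count}) bounds the space used, and with it the length of a move made at $c$. A wait ends only when a new move appears. So all cycles counted in the timecost of a move made at $c$ are busy, and (\ref{count}) bounds the timecost too.

Lastly, $\mathcal M_\pi$ consists of the fixed program and $O(N)$ states that write $\pi$. With $N$ written as $0$ followed by $N$ successors, the term $(\ell+N)^k$ has size $O(N)$. Both can be produced from $\pi$ in polynomial time. This proves Theorem \ref{sound}. \qed

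\section{The completeness of $\cltw$}

\begin{theorem}\label{complete}
A sequent that is not provable in $\cltw$ has no logical solution.
\end{theorem}

\begin{proof}
Let $X$ be unprovable, and let $T$ be the set of all parameters other than the bound variables of $X$. Fix a substitution $\sigma$ that fixes the constants of $X$ and maps $T$ bijectively onto the set of all constants. It exists because both sets are countably infinite and $X$ has finitely many constants. Environment will open by naming $\sigma(x)$ for each free variable $x$, so that the first board is $\sigma X$.

For a board $P$ reachable from $\sigma X$, let $P^\circ$ be its sequent with every constant replaced by its preimage in $T$. No member of $T$ is bound in $P$. Hence $\sigma P^\circ$ is the sequent of $P$, and resolving a site of $P$ with $\sigma(t)$, for $t\in T$, amounts to resolving that site of $P^\circ$ with $t$. Call $P$ {\bf bad} if $P^\circ$ is unprovable. The first board is bad, since $(\sigma X)^\circ=X$.

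\medskip
{\em Claim 1. A legal move by $\top$ leads from a bad board to a bad board.}

If a focused move or a replication by $\top$ leads from $P$ to $Q$, then $P^\circ$ follows from $Q^\circ$ by Choose or Replicate. So $Q$ is bad if $P$ is. For an unfocused move, apply this to its parts.

\medskip
{\em Claim 2. From a bad board, $\bot$ can reach an unstable bad board by zero or more legal moves.}

Among the bad boards that $\bot$ can reach by its own moves, let $Q$ have the fewest occurrences of choice operators. Any further move by $\bot$ lowers this number. So every resolution, with a bit or a member of $T$, of a site of $Q^\circ$ belonging to $\bot$ is provable. As $T$ contains variables not occurring in $Q^\circ$, these resolutions supply all the premises that Wait requires. Yet $Q^\circ$ is unprovable, so it is unstable. By Lemma \ref{subst}(a), so is $Q$.

\medskip
Now take any HPM. Environment plays the opening in the first cycle, and ends every cycle, including the first, with moves as in Claim 2. By Claim 1 it can do so as long as the machine moves legally. If the machine ever moves illegally, it loses. Otherwise the run is legal and the board is unstable at the end of every cycle. By Lemma \ref{winner}(b), the machine then loses under some interpretation.
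\end{proof}

\begin{remark}
The proof does not use that the machine follows an algorithm. It therefore also gives the extension to machines with oracles noted in \cite[Remark 9.2]{lbcs}.
\end{remark}

\section{Logical consequence}

We can now assemble the main theorem of \cite{lbcs}.

\begin{theorem}\label{main}
The following are equivalent for every sequent $X$.
\begin{description}
\item[(i)] $X$ is provable in $\cltw$.
\item[(ii)] Some HPM is a logical solution of $X$.
\item[(iii)] Some HPM running in polynomial time and polynomial space is a well-behaved logical solution of $X$.
\end{description}
Moreover, a machine as in (iii) and an explicit polynomial bounding its time and space can be computed in polynomial time from any proof of $X$.
\end{theorem}

\begin{proof}
Theorem \ref{sound} gives (i)$\Rightarrow$(iii) and the last sentence. The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is Theorem \ref{complete}.
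\end{proof}

For $X=(E_1,\ldots,E_n\red F)$, these conditions are what \cite{lbcs} means by saying that $F$ is a {\bf logical consequence} of $E_1,\ldots,E_n$. The applications of this relation to the preservation of complexity classes are separate results, for which we refer to \cite[Section 10]{lbcs} and \cite{Japlmcs}.

\begin{thebibliography}{9}

\bibitem{Jap03} G. Japaridze. Introduction to computability logic. {\em Annals of Pure and Applied Logic} 123 (2003), 1--99.

\bibitem{Japsimplest} G. Japaridze. The simplest computability-logic completeness proof. In the Festschrift for Dick de Jongh, ILLC, University of Amsterdam. {\tt festschriften.illc.uva.nl/D65/japaridze.pdf}.

\bibitem{Japtcs} G. Japaridze. From truth to computability I. {\em Theoretical Computer Science} 357 (2006), 100--135. arXiv:cs/0407054.

\bibitem{Japfin} G. Japaridze. In the beginning was game semantics. In {\em Games: Unifying Logic, Language, and Philosophy}, Springer, 2009, 249--350. arXiv:cs/0507045.

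\bibitem{Japtowards} G. Japaridze. Towards applied theories based on computability logic. {\em Journal of Symbolic Logic} 75 (2010), 565--601. arXiv:0805.3521.

\bibitem{lbcs} G. Japaridze. A logical basis for constructive systems. arXiv:1003.0425 (2010).

\bibitem{Japlmcs} G. Japaridze. On the system CL12 of computability logic. {\em Logical Methods in Computer Science} 11(3:1) (2015), 1--71. arXiv:1203.0103.

\end{thebibliography}

\end{document}
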